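# A combinatorial characterization of fibrations between finite spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cianci and Ottina proved that the smallest dbp-retract of a Hurewicz fibration between finite T₀-spaces is a Grothendieck bifibration. They proved the converse when the base has a minimum, or has a maximum and height one. We prove the converse for every base, which characterizes Hurewicz fibrations between finite spaces completely. The characterization extends to maps with finite fibres between arbitrary Alexandroff spaces. We also characterize the regular, Dold and Serre fibrations between finite T₀-spaces. Hurewicz and Dold fibrations can be recognized in polynomial time, whereas recognizing Serre fibrations is undecidable.

## 1. Introduction

### Conventions

We identify Alexandroff spaces with preordered sets, the open sets being the down-sets. Put $U_x=\{y:y\le x\}$. We write $x\sim y$ if $x\le y\le x$, and $x<y$ if $x\le y$ and $y\not\le x$. A map $f$ from any space to an Alexandroff space is continuous if and only if each point $x$ has a neighbourhood on which $f\le f(x)$.

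Throughout, $p:E\to B$ is a continuous map of Alexandroff spaces, and $E_b=p^{-1}(b)$.

* For $b\le p(e)$, a *cartesian lift* is a point $e{\downarrow}b\in E_b$ that is a greatest element of $\{y: y\le e,\ p(y)\le b\}$.
* For $b\ge p(e)$, a *cocartesian lift* is a point $e{\uparrow}b\in E_b$ that is a least element of $\{y: y\ge e,\ p(y)\ge b\}$.

The map $p$ is a *(Grothendieck) bifibration* if all these lifts exist.

Let $I=[0,1]$, give $B^I$ the compact-open topology, and put
$$M=\{(e,\gamma)\in E\times B^I:\gamma(0)=p(e)\}.$$
The map $p$ is a Hurewicz fibration if and only if it has a *lifting function*: a continuous $\lambda:M\times I\to E$ with $p\lambda(e,\gamma,t)=\gamma(t)$ and $\lambda(e,\gamma,0)=e$. It is *regular* if $\lambda$ can be chosen with $\lambda(e,c_{p(e)},t)=e$, where $c_b$ is the constant path at $b$.

Suppose $E$ and $B$ are finite and T₀. A point $e$ is a *down beat point of $p$* if $\{y:y<e\}$ has a maximum lying in the fibre of $e$. Up beat points are defined dually. Removing down beat points until none is left gives the *smallest dbp-retract* of $p$. Removing beat points of both kinds until none is left gives the *core* of $p$, which is unique up to isomorphism [4, §4].

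### Previous results

For finite T₀-spaces, Cianci and Ottina [4, §6] proved the following.

1. A regular Hurewicz fibration is a bifibration.
2. The smallest dbp-retract of a Hurewicz fibration is a bifibration.
3. The converse of (2) holds if $B$ has a minimum, or if $B$ has a maximum and height one.

They left the general characterization open. In [5] they proved that fibre bundles over Alexandroff spaces are Hurewicz fibrations. To my knowledge these are the best previous results on the problem.

Bifibrations are also known to lift *finite zigzags* of natural transformations. This goes back to Gray [6]; see [2], and [1, 3] for recent developments. Those results concern categorical homotopies. A topological path in a finite space can oscillate infinitely often, and a lifting function must handle all such paths continuously.

### New results

We use two finiteness conditions.

* **(DCC)** No fibre contains an infinite strictly descending chain.
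* **(F)** The set $U_e\cap E_b$ is finite for all $e\in E$ and $b\in B$.

Condition (F) implies (DCC). It holds if all fibres are finite, and also if all the sets $U_e$ are finite. In the first two theorems $B$ is an arbitrary Alexandroff space, and neither space need be T₀.

**Theorem A.** *Assume (DCC). Then $p$ is a regular Hurewicz fibration if and only if it is a bifibration.*

A *deflation* of $p$ is an order-preserving map $f:E\to E$ with $pf=p$ and $f\le\mathrm{id}$. Call $e$ *rigid* if $f(e)\sim e$ for every deflation $f$. Let $E^0$ be the subspace of rigid points, and let $p^0=p|_{E^0}$.

**Theorem B.** *Assume (F). Then $p$ is a Hurewicz fibration if and only if $p^0$ is a bifibration. In particular, a map of finite T₀-spaces is a Hurewicz fibration if and only if its smallest dbp-retract is a bifibration.*

**Theorem C.** *A map of finite T₀-spaces is a Dold fibration if and only if its core is a bifibration.*

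**Theorem D.** *A map $p$ of finite T₀-spaces is a Serre fibration if and only if the following hold for all $a<b$ in $B$:*

* **(S1)** *for every $e\in E_b$, the space $U_e\cap E_a$ is weakly contractible (in particular nonempty);*
* **(S2)** *the inclusion $E_b\hookrightarrow E_a\cup E_b$ is a weak homotopy equivalence.*

Section 5 gives consequences. Section 6 shows that (DCC) cannot be dropped from Theorem A, and that (F) cannot be weakened to (DCC) in Theorem B.

The main idea is as follows. Bound a path from above by a finite zigzag, and transport a point along that zigzag. Refining the zigzag can only lower the result, so the results form a directed set, which has a least element. Being bounded by a given zigzag is an open condition on the path, so this least element varies continuously.

We use twice the following observation. Under (DCC), a nonempty downward directed subset of a fibre has a least element: it has a minimal element, and directedness makes that element least.

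## 2. Bifibrations are regular Hurewicz fibrations

In this section $p$ is a bifibration satisfying (DCC). Lifts are unique up to $\sim$. Fix a choice of them with $e{\uparrow}p(e)=e{\downarrow}p(e)=e$. For $p(e)\le b\ge a$, put
$$\tau(e;b,a)=(e{\uparrow}b){\downarrow}a\in E_a .$$

**Lemma 2.1.** *The following hold whenever the expressions are defined.*

(a) *If $e'\le e$, $b'\le b$ and $a'\le a$, then $\tau(e';b',a')\le\tau(e;b,a)$.*

(b) *If $x_j=\tau(x_{j-1};b_j,a_j)$ and $b_j\le b$ for $j=1,\dots,k$, then $x_k\le\tau(x_0;b,a_k)$.*

(c) *$e\le\tau(e;b,p(e))$, with equality if $b=p(e)$.*

*Proof.* (a) The point $e{\uparrow}b$ is above $e'$ and lies over $b\ge b'$, so $e'{\uparrow}b'\le e{\uparrow}b$. Thus $\tau(e';b',a')$ is below $e{\uparrow}b$ and lies over $a'\le a$. It is therefore below $(e{\uparrow}b){\downarrow}a$.

(b) Put $z=x_0{\uparrow}b$, so that $x_0\le z$. If $x_{j-1}\le z$, then $b_j\le b$ gives $x_j\le x_{j-1}{\uparrow}b_j\le z$. Hence $x_k\le z$. Since $p(x_k)=a_k$, we get $x_k\le z{\downarrow}a_k$.

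(c) The inequality follows from $e\le e{\uparrow}b$, and the equality from our choice of lifts. ∎

A *labelled subdivision* $P$ consists of points $0=t_0<\dots<t_n=1$ and labels $b_1,\dots,b_n\in B$. It *bounds* a path $\gamma$ if
$$\gamma([t_{i-1},t_i])\subseteq U_{b_i}\qquad(i=1,\dots,n).$$
In that case, for $(e,\gamma)\in M$, define
$$e_0=e,\qquad e_i=\tau(e_{i-1};b_i,\gamma(t_i)),\qquad T_P(e,\gamma)=e_n\in E_{\gamma(1)}.$$
Say that $Q$ *refines* $P$ if every division point of $P$ is one of $Q$, and the label of each interval of $Q$ is $\le$ the label of the interval of $P$ containing it.

**Lemma 2.2.** *Every path $\gamma$ is bounded by some labelled subdivision. Any two labelled subdivisions bounding $\gamma$ have a common refinement bounding $\gamma$.*

*Proof.* Let $J\subseteq I$ be a compact interval. The open sets $\gamma^{-1}(U_{\gamma(s)})$, $s\in J$, cover $J$. By the Lebesgue number lemma, $J$ can be cut into finitely many closed intervals, each mapped into $U_{\gamma(s)}$ for some $s\in J$. Label each by such a $\gamma(s)$. Taking $J=I$ proves the first statement.

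Given $P$ and $P'$, apply this construction to each interval $J$ of the subdivision formed by all their division points. The new labels lie in $\gamma(J)$. They are therefore below both the $P$-label and the $P'$-label of the intervals containing $J$. ∎

**Lemma 2.3.** *If $P$ and $Q$ bound $\gamma$ and $Q$ refines $P$, then $T_Q(e,\gamma)\le T_P(e,\gamma)$.*

*Proof.* Use the notation above for $P$. Let $e'_i$ be the point that the recursion for $Q$ reaches at time $t_i$. Then $e'_0=e_0$. If $e'_{i-1}\le e_{i-1}$, Lemma 2.1(b) and (a) give
$$e'_i\le\tau(e'_{i-1};b_i,\gamma(t_i))\le\tau(e_{i-1};b_i,\gamma(t_i))=e_i .$$
So $e'_n\le e_n$ by induction. ∎

By Lemmas 2.2 and 2.3, the set
$$D(e,\gamma)=\{T_P(e,\gamma):P\text{ bounds }\gamma\}\subseteq E_{\gamma(1)}$$
is nonempty and downward directed. Let $T(e,\gamma)$ be a least element of it. By Lemma 2.1(c), $e$ is a least element of $D(e,c_{p(e)})$, so we may and do take
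$$T(e,c_{p(e)})=e. \tag{1}$$

**Lemma 2.4.** *The map $T:M\to E$ is continuous.*

*Proof.* Given $(e,\gamma)$, choose $P=(t_i;b_i)$ bounding $\gamma$ with $T(e,\gamma)=T_P(e,\gamma)$. Let $N$ be the set of $(e',\gamma')\in M$ such that
$$e'\le e,\qquad \gamma'(t_i)\le\gamma(t_i)\ \ (0\le i\le n),\qquad \gamma'([t_{i-1},t_i])\subseteq U_{b_i}\ \ (1\le i\le n).$$
These are finitely many open conditions, so $N$ is an open neighbourhood of $(e,\gamma)$. For $(e',\gamma')\in N$, the subdivision $P$ bounds $\gamma'$. Applying Lemma 2.1(a) $n$ times gives
$$T(e',\gamma')\le T_P(e',\gamma')\le T_P(e,\gamma)=T(e,\gamma).$$
So $T$ is continuous at $(e,\gamma)$. ∎

**Proof of the "if" part of Theorem A.** Put $\gamma_t(s)=\gamma(st)$. By the exponential law, $(\gamma,t)\mapsto\gamma_t$ is a continuous map $B^I\times I\to B^I$. Hence
$$\lambda(e,\gamma,t)=T(e,\gamma_t)$$
is continuous. It lies over $\gamma_t(1)=\gamma(t)$. By (1), it equals $e$ when $t=0$ and when $\gamma$ is constant. So $\lambda$ is a regular lifting function. ∎

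## 3. Proofs of Theorems A, B and C

Suppose $(e,\gamma),(e',\gamma')\in M$, with $e\le e'$ and $\gamma\le\gamma'$ pointwise. Every open set containing $(e',\gamma')$ then contains $(e,\gamma)$. Hence every continuous $\lambda:M\times I\to E$ satisfies
$$\lambda(e,\gamma,t)\le\lambda(e',\gamma',t). \tag{2}$$

The next lemma gives all three necessity statements. The idea of comparing one-step paths with constant paths comes from [4, Theorem 6.20].

**Lemma 3.1.** *Let $\lambda:M\times I\to E$ be continuous with $p\lambda(e,\gamma,t)=\gamma(t)$, and put $h_t(e)=\lambda(e,c_{p(e)},t)$. Then $p$ is a bifibration in each of the following cases:*

(i) *$h_1=\mathrm{id}$;*

(ii) *(F) holds, and for each $e$ there is $\varepsilon_e>0$ such that $h_t(e)\sim e$ for $t<\varepsilon_e$.*

*Proof.* Let $0<t\le1$. For $b\le p(e)$, let $\delta$ be the path equal to $p(e)$ at $0$ and to $b$ on $(0,1]$. Put $x_t=\lambda(e,\delta,t)\in E_b$. By (2),
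$$h_t(y)\le x_t\ \text{ whenever } y\le e,\ p(y)\le b,\qquad\text{and}\qquad x_t\le h_t(e). \tag{3}$$
For $b\ge p(e)$, let $\eta^t$ be the path equal to $p(e)$ on $[0,t)$ and to $b$ on $[t,1]$. Put $z_t=\lambda(e,\eta^t,t)\in E_b$. By (2),
$$z_t\le h_t(y)\ \text{ whenever } y\ge e,\ p(y)\ge b,\qquad\text{and}\qquad h_t(e)\le z_t. \tag{4}$$

In case (i), these inequalities say that $x_1$ is a cartesian lift and $z_1$ is a cocartesian lift.

In case (ii), $x_t$ lies in the finite set $U_e\cap E_b$ for all small $t$. So some $x$ in this set equals $x_t$ for arbitrarily small $t$. Given $y$ as in (3), choose such a $t<\varepsilon_y$. Then $y\sim h_t(y)\le x$. Thus $x$ is a cartesian lift.

For the cocartesian lift, fix $t_0\in(0,1]$ with $t_0<\varepsilon_e$, and put $w=z_{t_0}$. Then $w\ge e$. Taking $y=w$ in (4) shows that $z_t$ lies in the finite set $U_w\cap E_b$ for all small $t$. So some $z$ equals $z_t$ for arbitrarily small $t$. By (4), $z$ is a cocartesian lift. ∎

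Case (i) proves the "only if" part of Theorem A, with no finiteness assumption.

**Lemma 3.2.** *Assume (DCC).*

(a) *There is a deflation $r$ that retracts $E$ onto $E^0$. Every point of $E^0$ is rigid for $p^0$.*

(b) *$p$ is a Hurewicz fibration if and only if $p^0$ is.*

(c) *For finite T₀-spaces, $p^0$ is the smallest dbp-retract of $p$.*

For finite T₀-spaces this is essentially contained in [4, §§4–5].

*Proof.* (a) If $f,g$ are deflations, then $fg$ is a deflation below both. So the set $\{f(e):f\text{ a deflation}\}$ is downward directed. Let $r(e)$ be a least element of it, taking $r(e)=e$ when $e$ is rigid.

If $e\le e'$ and $r(e')=f(e')$, then $r(e)\le f(e)\le r(e')$. So $r$ is a deflation. For any deflation $f$, the map $fr$ is a deflation, so $r(e)\le f(r(e))$. Thus $r(e)$ is rigid. Finally, if $f$ is a deflation of $p^0$, then $fr$ is a deflation of $p$, so $f(e)\sim e$ for $e\in E^0$.

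(b) If $\lambda$ is a lifting function for $p$, then $r\lambda$ restricts to one for $p^0$. Conversely, given a lifting function $\lambda^0$ for $p^0$, put
$$\lambda(e,\gamma,0)=e,\qquad \lambda(e,\gamma,t)=\lambda^0(r(e),\gamma,t)\quad(t>0).$$
This is continuous where $t>0$. For $(e',\gamma',t')$ near $(e,\gamma,0)$, we have both $e'\le e$ and $\lambda^0(r(e'),\gamma',t')\le r(e)\le e$. So $\lambda$ is also continuous where $t=0$.

(c) Let $A$ be what remains after removing down beat points until none is left. Each removal is a retraction by a deflation, which sends the removed point $e$ to $\max\{y:y<e\}$. Their composite is a deflation $\rho$ retracting $E$ onto $A$. It fixes the rigid points, so $E^0\subseteq A$.

Let $f$ be any deflation of $p$. Then $h=\rho f|_A$ is a deflation of $p|_A$. Suppose $h$ moves some point, and let $e$ be a minimal such point. Every $y<e$ in $A$ satisfies $y=h(y)\le h(e)<e$. So $e$ is a down beat point of $p|_A$, a contradiction. Thus $x=\rho f(x)\le f(x)$ for all $x\in A$, and $A\subseteq E^0$. ∎

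**Proof of Theorem B.** If $p^0$ is a bifibration, then $p$ is a Hurewicz fibration by Theorem A and Lemma 3.2(b).

For the converse, Lemma 3.2 lets us replace $p$ by $p^0$. So we may assume that every point is rigid. Let $\lambda$ be a lifting function, and define $h_t$ as in Lemma 3.1. Each $h_t$ is order-preserving by (2), and $h_0=\mathrm{id}$. By continuity, for each $x$, the point $h_t(x)$ lies in the finite set $U_x\cap E_{p(x)}$ for all small $t$.

Suppose hypothesis (ii) of Lemma 3.1 fails. Then there are a point $e$ and a sequence $t_n\to0$ with $e\not\le h_{t_n}(e)$ for all $n$. Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. For each $x$ there is a unique $f(x)\in U_x\cap E_{p(x)}$ with
$$\{n:h_{t_n}(x)=f(x)\}\in\omega .$$
Any two members of $\omega$ meet, so $f$ is order-preserving. Thus $f$ is a deflation with $e\not\le f(e)$, contradicting rigidity. Hence (ii) holds and $p$ is a bifibration.

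The last sentence of the theorem follows from Lemma 3.2(c). ∎

Recall that $p$ is a *Dold fibration* if, for every $f:X\to E$ and every homotopy $H:X\times I\to B$ with $H_0=pf$, there is a lift $\widetilde H$ of $H$ such that $\widetilde H_0$ is fibrewise homotopic to $f$. This property is invariant under fibre homotopy equivalence: transfer $f$ along the equivalence, lift, and transfer back.

**Proof of Theorem C.** We use two facts from [4, Proposition 4.4 and Corollary 4.8]. First, $p$ is fibre homotopy equivalent to its core. Second, if $p$ has no beat points, then the only map fibrewise homotopic to $\mathrm{id}_E$ is $\mathrm{id}_E$.

By the first fact we may assume that $p$ has no beat points. If $p$ is a bifibration, it is a Dold fibration by Theorem A.

Conversely, apply the Dold property to the projection $f:M\to E$ and the homotopy $H(e,\gamma,t)=\gamma(t)$. This gives $\lambda$ as in Lemma 3.1, with $\lambda(\cdot,\cdot,0)$ fibrewise homotopic to $f$. Restricting along the continuous map $e\mapsto(e,c_{p(e)})$ gives fibrewise homotopies $h_1\simeq h_0\simeq\mathrm{id}_E$. By the second fact $h_1=\mathrm{id}_E$, and Lemma 3.1(i) applies. ∎

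## 4. Serre fibrations: proof of Theorem D

In this section $E$ and $B$ are finite posets, and $E_S=p^{-1}(S)$ for $S\subseteq B$. We use three standard results.

* The order complex $K(X)$ of a finite poset $X$ is naturally weakly equivalent to $X$ [7].
* A map $f:X\to Y$ of finite posets is a weak equivalence if every $f^{-1}(U_y)$ is weakly contractible [7, Theorem 6].
* A map that is a Serre fibration over each member of an open cover of its base is a Serre fibration [9, Theorem 6.3.3].

### Necessity

Let $p$ be a Serre fibration and $a<b$. The restriction of $p$ over the contractible space $\{a,b\}$ is a Serre fibration. Path lifting and the long exact homotopy sequence give (S2).

For (S1), let $e\in E_b$ and let $u:S^{n-1}\to U_e\cap E_a$ be continuous, where $n\ge0$ and $S^{-1}=\varnothing$. Define $f:D^n\to E$ by $f(0)=e$ and $f(x)=u(x/|x|)$ for $x\ne0$. Define $H:D^n\times I\to B$ to be $b$ at $(0,0)$ and $a$ elsewhere. Both maps are continuous, so $H$ has a lift $\widetilde H$ starting at $f$.

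For small $\varepsilon>0$, the map $\widetilde H$ sends $\varepsilon D^n\times[0,\varepsilon]$ into $U_e$. Its restriction to the $n$-disc
$$(\varepsilon S^{n-1}\times[0,\varepsilon])\cup(\varepsilon D^n\times\{\varepsilon\})$$
takes values in $U_e\cap E_a$ and has boundary map $u$. So $u$ extends over a disc in $U_e\cap E_a$, which proves (S1).

### Sufficiency

Assume (S1) and (S2). Then $U_e\cap E_a$ is weakly contractible for all $a\le p(e)$, since it has a maximum when $a=p(e)$.

**Lemma 4.1.** *If $S\subseteq B$ has a minimum or a maximum, then $E_b\hookrightarrow E_S$ is a weak equivalence for every $b\in S$.*

*Proof.* Suppose $S$ has a minimum $a$. By the second standard result, $E_a\to E_S$ and $E_a\to E_{\{a,b\}}$ are weak equivalences. Hence so is $E_{\{a,b\}}\to E_S$. Now apply (S2).

Suppose $S$ has a maximum $m$. We first treat $b=m$, by induction on $|S|$. If $|S|>1$, choose a minimal $a\in S$, and put $S'=S\setminus\{a\}$ and $S''=\{s\in S:s\ge a\}$. A chain of $E_S$ that meets $E_a$ lies in $E_{S''}$. Hence
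$$K(E_S)=K(E_{S'})\cup K(E_{S''}),\qquad K(E_{S'})\cap K(E_{S''})=K(E_{S'\cap S''}).$$
The inclusions of $E_m$ in $E_{S'}$ and $E_{S'\cap S''}$ are weak equivalences by induction. Its inclusion in $E_{S''}$ is one by the first paragraph. So $K(E_{S'\cap S''})$ is a strong deformation retract of $K(E_{S''})$, and therefore $K(E_{S'})$ is one of $K(E_S)$. This proves the case $b=m$.

For general $b$, the first paragraph shows that $E_m$ and $E_b$ both include into $E_{\{b,m\}}$ by weak equivalences. Hence $E_{\{b,m\}}\to E_S$ is a weak equivalence, and so is $E_b\to E_S$. ∎

It suffices to show that $p$ is a Serre fibration over each $U_m$. By Lemma 4.1 we may therefore assume that **every inclusion $E_b\hookrightarrow E$ is a weak equivalence**.

The next lemma corrects a map over one point of $B$ at a time. Its use of nearly nearest points adapts the classical Kuratowski–Dugundji extension technique.

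**Lemma 4.2.** *Let $Z$ be a cube and $Y\subseteq Z$ a nonempty closed set. Let $g:Z\to B$ and $F:Z\to E$ be continuous, with $pF=g$ on $Y$. For each $b\in B$ there is a continuous $F':Z\to E$ with $F'=F$ on $Y$ and $pF'=g$ on $Y\cup g^{-1}(b)$.*

*Proof.* Let $d$ be the Euclidean metric and $W=Z\setminus Y$. Choose a locally finite triangulation of the open set $W$ subordinate to the balls of radius $d(z,Y)/3$ about the points $z\in W$. Each closed simplex $\sigma$ then has $\operatorname{diam}\sigma\le d(\sigma,Y)$. Consequently
$$d(y,z)\le 2\,d(y,\sigma)\qquad(y\in Y,\ z\in\sigma). \tag{5}$$
Let $L$ be the subcomplex formed by the simplices that meet $g^{-1}(b)$, together with their faces.

We construct $G:W\times I\to E$ with $G_0=F|_W$ and $G_1(L)\subseteq E_b$, by induction over the skeleta. When we reach a simplex $\sigma$, the map $G$ is already defined on the disc
$$J_\sigma=(\sigma\times\{0\})\cup(\partial\sigma\times I).$$

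If $\sigma\notin L$, extend $G$ by composing with a retraction $\sigma\times I\to J_\sigma$.

If $\sigma\in L$, put
$$Y_\sigma=\{y\in Y: g(y)\ge b,\ G(J_\sigma)\subseteq U_{F(y)}\}.$$
If $Y_\sigma$ is empty, let $V_\sigma=E$. Otherwise $d(Y_\sigma,\sigma)>0$. In that case choose $y_\sigma\in Y_\sigma$ with $d(y_\sigma,\sigma)\le2\,d(Y_\sigma,\sigma)$, and let $V_\sigma=U_{F(y_\sigma)}$.

In both cases $V_\sigma\cap E_b\hookrightarrow V_\sigma$ is a weak equivalence. In the first case this is our standing assumption. In the second, both spaces are weakly contractible, because $pF(y_\sigma)=g(y_\sigma)\ge b$.

Now $G$ maps $J_\sigma$ into $V_\sigma$, and maps its boundary $\partial\sigma\times\{1\}$ into $V_\sigma\cap E_b$. Since the inclusion is a weak equivalence, $G$ extends to a map $\sigma\times I\to V_\sigma$ sending $\sigma\times\{1\}$ into $V_\sigma\cap E_b$. This completes the construction. By local finiteness, $G$ is continuous.

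*Claim.* For each $y\in Y$ and each $k$, there is $\varepsilon>0$ such that $G(\sigma\times I)\subseteq U_{F(y)}$ whenever $\dim\sigma\le k$ and $d(y,\sigma)<\varepsilon$.

We use induction on $k$, the case $k=-1$ being vacuous. Choose $\varepsilon'>0$ that works for $k-1$, and so small that $F\le F(y)$ and $g\le g(y)$ on the open $\varepsilon'$-ball about $y$. Let $\dim\sigma\le k$ and $d(y,\sigma)<\varepsilon'/4$.

By (5), $\sigma$ lies in that ball. The inductive hypothesis for its proper faces then gives $G(J_\sigma)\subseteq U_{F(y)}$. This settles the case $\sigma\notin L$.

If $\sigma\in L$, then $\sigma$ is a face of a simplex $\sigma'$ meeting $g^{-1}(b)$. Since $d(y,\sigma')\le d(y,\sigma)$, the simplex $\sigma'$ also lies in the ball, so $b\le g(y)$. Thus $y\in Y_\sigma$, and by (5),
$$d(y,y_\sigma)\le 2\,d(y,\sigma)+d(y_\sigma,\sigma)\le4\,d(y,\sigma)<\varepsilon'.$$
Hence $F(y_\sigma)\le F(y)$, and $G(\sigma\times I)\subseteq V_\sigma\subseteq U_{F(y)}$. This proves the claim.

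Define $F'=F$ on $Y$ and $F'=G_1$ on $W$. This is continuous on the open set $W$. It is continuous at the points of $Y$ by the claim with $k=\dim Z$. It sends $g^{-1}(b)\setminus Y\subseteq L$ into $E_b$, as required. ∎

To finish the proof of Theorem D, let $Z=I^n\times I$. Let $g:Z\to B$ and $f:I^n\to E$ satisfy $pf(x)=g(x,0)$. Enumerate $B=\{b_1,\dots,b_k\}$ so that each $\{b_1,\dots,b_j\}$ is an up-set. The sets
$$Y_j=(I^n\times\{0\})\cup g^{-1}\{b_1,\dots,b_j\}\qquad(0\le j\le k)$$
are then closed. Start with $F(x,t)=f(x)$, and apply Lemma 4.2 with $(Y,b)=(Y_{j-1},b_j)$ for $j=1,\dots,k$. The result is a lift of $g$ that starts at $f$. ∎

## 5. Consequences

The classical local-to-global theorem for Hurewicz fibrations needs a numerable cover. As noted in [5], it gives nothing over a connected Alexandroff space, where real-valued continuous functions are constant. Its conclusion nevertheless holds.

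**Corollary 5.1.** *Assume (F). If $p$ is a Hurewicz fibration over each member of an open cover of $B$, then $p$ is a Hurewicz fibration.*

*Proof.* By restriction, $p$ is a Hurewicz fibration over every $U_c$. A deflation of $p$ restricts to $p^{-1}(U_c)$. Conversely, a deflation of $p^{-1}(U_c)$ extends by the identity, because $p^{-1}(U_c)$ is a down-set. So the rigid points of the restriction are those of $E^0\cap p^{-1}(U_c)$. By Theorem B, $p^0$ is a bifibration over every $U_c$.

Let $e\in E^0$. Its cartesian lifts computed over $U_{p(e)}$ are cartesian for $p^0$. For $b\ge p(e)$, let $z$ be the cocartesian lift computed over $U_b$. Given $y\in E^0$ with $y\ge e$ and $p(y)\ge b$, let $z'$ be the cocartesian lift of $e$ to $b$ computed over $U_{p(y)}$. Then $z\le z'\le y$. So $p^0$ is a bifibration, and Theorem B applies. ∎

**Example 5.2.** Let $Q$ be a nonempty finite poset, and adjoin a new maximum $\top$. Define $p_Q:Q\cup\{\top\}\to\{0<1\}$ by sending $Q$ to $0$ and $\top$ to $1$.

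The map $p_Q$ is a bifibration exactly when $Q$ has a maximum. Its down and up beat points are those of $Q$, and (S2) always holds. Recall Stong's theorem that a finite poset is contractible exactly when its core is a point (see [4, §2]). Theorems A–D give:

| $p_Q$ is a | if and only if |
|---|---|
| regular Hurewicz fibration | $Q$ has a maximum |
| Hurewicz fibration | the smallest dbp-retract of $Q$ has a maximum |
| Dold fibration | $Q$ is contractible |
| Serre fibration | $Q$ is weakly contractible |

**Corollary 5.3.** *For maps of finite T₀-spaces, being a regular Hurewicz, Hurewicz or Dold fibration is decidable in polynomial time. Being a Serre fibration is undecidable, even when the base has two points.*

*Proof.* Finding a beat point and checking the bifibration condition each take polynomially many comparisons, and at most $|E|$ points are removed. This proves the first statement.

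If $Q$ is the face poset of a finite simplicial complex, then $p_Q$ is a Serre fibration exactly when the complex is contractible. Contractibility of finite complexes is undecidable by a theorem of Novikov; see [8, Appendix A]. ∎

Theorem A also settles the status of the bifibration $p_3$ of [4, §7.3], which is shown there not to be a retract of a product projection of finite T₀-spaces. It is a regular Hurewicz fibration.

## 6. The finiteness hypotheses

**Proposition 6.1.** *There is a bifibration of posets that is not a Hurewicz fibration.*

*Proof.* Let $S$ be an uncountable set. Let $L$ be the set of its nonempty finite subsets, ordered by *reverse* inclusion, so that singletons are maximal. Form $B$ from $L$ by adding a new minimal point $z_s<\{s\}$ for each $s\in S$, and two incomparable points $m,m'$ above all the others. Define posets
$$\Phi(q)=L_{\le q}\ \ (q\in L),\qquad \Phi(m')=L,\qquad \Phi(m)=\{*\},\qquad \Phi(z_s)=L_{\le\{s\}}\cup\{w_s\}.$$
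Here $w_s$ is a new point below $\{s\}$ and comparable with no other point.

We make $\Phi$ a functor on $B$. The maps to $\Phi(m)$ are constant. The other transition maps are the inclusion on elements of $L$, and send $w_s$ to $\{s\}$.

Every transition map has a right adjoint:

* for a map to $\Phi(m)$, it picks out the maximum of the source;
* for an inclusion of $\Phi(q)$, it is $A\mapsto A\cup q$;
* for $\Phi(z_s)\to\Phi(\{s\})$, it is the inclusion;
* the map $\Phi(z_s)\to\Phi(m')$ is a composite of the last two kinds.

Let $E=\{(b,x):x\in\Phi(b)\}$, with $(b,x)\le(b',x')$ when $b\le b'$ and $\Phi(b\le b')(x)\le x'$. The projection $p:E\to B$ is a bifibration: the transition maps give the cocartesian lifts, and their right adjoints give the cartesian lifts.

Suppose $\lambda$ is a lifting function for $p$. Each point $e_s=(z_s,w_s)$ is minimal in $E$, so $\lambda(e_s,c_{z_s},t)=e_s$ for all small $t$. Since $S$ is uncountable, there are $\varepsilon\in(0,1)$ and distinct $s_1,s_2,\dots\in S$ such that
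$$\lambda(e_{s_k},c_{z_{s_k}},\varepsilon)=e_{s_k}\qquad\text{for all }k .$$

Choose numbers $\varepsilon>v_1>u_1>v_2>u_2>\cdots$ tending to $0$. Let $\gamma_k$ be the path equal to $m$ on $[0,u_k]$, to $\{s_k\}$ on $(u_k,v_k)$, and to $m'$ on $[v_k,1]$. Define
$$\delta(t)=\begin{cases}m&t=0,\\ \{s_k\}&t\in[u_k,v_k],\\ \{s_k,s_{k+1}\}&t\in(v_{k+1},u_k),\\ \{s_1\}&t\in(v_1,\varepsilon),\\ m'&t\in[\varepsilon,1].\end{cases}$$
These paths are continuous. For every $k$ we have $\delta\le\gamma_k$ and $c_{z_{s_k}}\le\gamma_k$.

Put $e=(m,*)$, which is above every $e_s$. By (2), the point $\lambda(e,\gamma_k,\varepsilon)\in E_{m'}$ is above $e_{s_k}$. It must therefore equal $(m',\{s_k\})$.

Write $\lambda(e,\delta,\varepsilon)=(m',A)$. By (2) again, $(m',A)\le(m',\{s_k\})$ for every $k$. So the finite set $A$ contains every $s_k$, a contradiction. ∎

**Proposition 6.2.** *There is a Hurewicz fibration satisfying (DCC) for which $p^0$ is not a bifibration.*

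*Proof.* Let $E$ consist of $\mathbb N=\{1,2,\dots\}$ and its nonempty finite subsets, ordered by inclusion. Define $p:E\to\{0<1\}$ by sending only $\mathbb N$ to $1$. Then (DCC) holds.

A deflation fixes all singletons, and hence all of $E$. So $p^0=p$. This is not a bifibration, because $\mathbb N$ has no cartesian lift over $0$.

For $t>0$ let $C(t)=\{k\in\mathbb N:|k-1/t|\le1\}$. This set is finite and nonempty, and $C(t')\subseteq C(t)$ for $t'$ near $t$. Put
$$\lambda(A,\gamma,t)=\begin{cases}A&t=0,\\ \mathbb N&t>0,\ \gamma(t)=1,\\ \{\min(n,k):n\in A,\ k\in C(t)\}&t>0,\ \gamma(t)=0.\end{cases}$$

Continuity is automatic where the value is $\mathbb N$. At any other point $\gamma(t)=0$, and this condition persists nearby. If $t>0$, continuity follows from the property of $C$. If $t=0$, then $A$ is finite, and $\min C(t')\ge\max A$ for small $t'>0$. So $\lambda(A',\gamma',t')=A'\subseteq A$ near $(A,\gamma,0)$. Thus $\lambda$ is a lifting function. ∎
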